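\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HR}{\mathsf{Homeo}_+}
\newcommand{\Diff}{\mathsf{Diff}^1_+}
\newcommand{\BS}{\mathsf{BS}}

\newtheorem{thmA}{Theorem}
\newtheorem{cor}[thmA]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\title{Left Orders on Groups of Higman Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a group defined by Baumslag--Solitar relations with positive exponents along the edges of a triangle-free graph is left-orderable. It follows that every group whose defining relations all have the form $xyx^{-1}=y^2$ is left-orderable; for Higman's group this is a theorem of Rivas and Triestino. Allowing arbitrary exponents, we determine exactly which generalized Higman groups are left-orderable. The method also shows that triangle-free Artin groups are left-orderable, and that Higman's group has no isolated left order.
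\end{abstract}

\maketitle

\section{Introduction}

In 1951 Higman \cite{Higman} showed that the group
\[H=\langle\, a_i\;\;(i\in\Z/4\Z)\mid a_ia_{i+1}a_i^{-1}=a_{i+1}^2\,\rangle\]
is infinite and has no non-trivial finite quotient. Being finitely generated and perfect, $H$ is not locally indicable, so the usual route to a left order is closed. Rivas and Triestino \cite{RT} proved that $H$ is nevertheless left-orderable. They obtain four homeomorphisms of the line satisfying the relations by successive approximations, starting from a ping-pong pair, and then observe that the kernel of the resulting action is free.

Higman's group belongs to a large family. Let $\Gamma$ be a finite simple graph with vertex set $V$. Suppose that each edge $e$ is oriented and labelled by a pair of non-zero integers $(m_e,n_e)$, and set
\[H_\Gamma=\langle\, a_v\;\;(v\in V)\mid a_ua_v^{m_e}a_u^{-1}=a_v^{n_e}\ \text{ for each edge } e\colon u\to v\,\rangle.\]
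We call $e$ \emph{positive} if $m_en_e>0$. A \emph{triangle} is a triple of pairwise adjacent vertices, whatever the orientations. In this paper we show that the theorem of Rivas and Triestino holds throughout this family when the edges are positive, triangles being the only obstruction. All our actions preserve the orientation.

\begin{thmA}\label{t:graph}
Suppose that every edge of $\Gamma$ is positive. If $\Gamma$ has no triangle, then $H_\Gamma$ is left-orderable and every $a_v$ has infinite order. In particular $H_\Gamma$ acts faithfully on the real line.

Conversely, if $\Gamma$ has a triangle and $m_e\neq n_e$ for every $e$, then in any action of $H_\Gamma$ on the line some generator acts trivially.
\end{thmA}

For Higman's own relation, triangles collapse and no hypothesis remains (we count the trivial group as left-orderable).

\begin{cor}\label{c:all}
Let $G$ be a group with a presentation in which every relation has the form $xyx^{-1}=y^2$, where $x$ and $y$ are generators. Then $G$ is left-orderable.
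\end{cor}

When $\Gamma$ is an oriented cycle of length $k\geq4$ we get the \emph{generalized Higman groups}
\begin{equation}\label{eq:cycle}
H_\sigma=\langle\, a_i\;\;(i\in\Z/k\Z)\mid a_ia_{i+1}^{m_i}a_i^{-1}=a_{i+1}^{n_i}\,\rangle,\qquad \sigma=(m_i,n_i)_{i\in\Z/k\Z},
\end{equation}
which have been studied under various restrictions on $\sigma$ in \cite{Martin,HH,SV}. Recently Fisher, Gardam and S\'anchez-Peralta \cite{FGS} embedded the group algebras of generalized Higman groups in division rings. These groups are all torsion-free, but they are not all left-orderable, and we can say exactly which ones are.

\begin{thmA}\label{t:cycle}
Let $k\geq4$, and let $m_i,n_i$ be arbitrary non-zero integers. The following are equivalent.
\begin{enumerate}[(i)]
\item $H_\sigma$ is left-orderable.
\item $H_\sigma$ has a non-trivial action on the real line.
\item Either $m_i=n_i$ for some $i$, or there are indices $i$ and $j\notin\{i-1,i,i+1\}$ with $m_in_i>0$ and $m_jn_j>0$.
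\end{enumerate}
\end{thmA}

For instance, if two of the four exponents $2$ in the presentation of $H$ are replaced by $-2$, the new group is left-orderable when the two relations are opposite, and has no non-trivial action on the line when they are consecutive. The case $(m_i,n_i)=(1,\pm1)$ of Theorem~\ref{t:cycle} is contained in the work of Antol\'{\i}n, Blufstein and Paris \cite{ABP} on twisted right-angled Artin groups.

We deduce the first half of Theorem~\ref{t:graph} from a combination theorem in which Baumslag--Solitar groups play no special role. Call two elements $s,t$ of a group \emph{independent} if the group acts on a totally ordered set with a point fixed by $s$ but not by $t$, and a point fixed by $t$ but not by $s$. Let $\Gamma$ be a finite simple graph with vertex set $V$. Suppose that for each edge $e=\{u,v\}$ we are given a group $G_e$ with two marked elements $a_u^e,a_v^e$. For $W\subseteq V$, take the free product of the free group on $\{a_v\}_{v\in W}$ with the groups $G_e$, $e\subseteq W$, and let $G_W$ be its quotient by the relations $a_v^e=a_v$. Presentations of this kind were studied by Pride \cite{Pride}.

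\begin{thmA}\label{t:comb}
Suppose that $\Gamma$ has no triangle, that each $G_e$ is left-orderable, and that its two marked elements are independent. Then $G_V$ is left-orderable. Moreover, for every $W\subseteq V$ the natural map $G_W\to G_V$ is injective, and every order-preserving action of $G_W$ on a totally ordered set extends to an order-preserving action of $G_V$ on a larger one. In particular, every left order on $G_W$ extends to $G_V$.
\end{thmA}

Even for $H$ this goes beyond \cite{RT}: every left order on the free group $\langle a_0,a_2\rangle$, or on $\langle a_0,a_1,a_2\rangle$, is the restriction of a left order on $H$. The theorem also bears on the open question of which Artin groups are left-orderable (see \cite[Question~1]{FG}). In the defining graph of an Artin group, we let a missing edge mean that no relation is imposed.

\begin{cor}\label{c:artin}
Every Artin group whose defining graph has no triangle is left-orderable.
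\end{cor}

The proof of Theorem~\ref{t:comb} removes one vertex $v$ at a time, which splits $G_V$ as an amalgam over the free group generated by the neighbours of $v$. Left-orderability of amalgams was characterized by Bludov and Glass \cite{BG}, and extended to graphs of groups by Chiswell \cite{Chiswell}. In particular, they showed that it holds if every left order of the amalgamated subgroup extends to the factors. Antol\'{\i}n, Dicks and \v{S}uni\'c \cite{ADS} showed that relative convexity of edge groups passes to vertex groups. Our subgroups are usually not relatively convex, as they are not closed under taking roots, so in Section~\ref{sec:construction} we work with a weaker property that is inherited in the same way. The main new step is Lemma~\ref{l:star}: an \emph{arbitrary} action of the neighbours of $v$ extends to $a_v$, once it is placed inside a fundamental domain of $a_v$. From \cite{RT} we take two ideas: playing the affine and the Conradian actions of a Baumslag--Solitar group against each other, and passing to a faithful action by means of a free kernel. No result of \cite{RT} is used.

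Since the extensions are so flexible, actions can be modified far from a given compact set, and in Section~\ref{sec:many} this gives the following.

\begin{thmA}\label{t:cantor}
If $k\geq 4$, and $m_in_i>0$ and $m_i\neq n_i$ for all $i$, then the space of left orders of $H_\sigma$ is a Cantor set. In particular this holds for Higman's group.
\end{thmA}

Differentiable actions behave quite differently. The next statement, proved in Section~\ref{sec:smooth}, extends the corresponding result of \cite{RT} for $H$.

\begin{thmA}\label{t:C1}
If $|m_i|\neq|n_i|$ for all $i$, then every homomorphism $H_\sigma\to\Diff(\R)$ is trivial.
\end{thmA}

\begin{rem}
We do not obtain a criterion for left-orderability of $H_\Gamma$ when $\Gamma$ is an arbitrary triangle-free graph with edges of both signs. Nor do we treat Artin groups whose defining graph contains a triangle.
\end{rem}

\section{The construction of the actions}\label{sec:construction}

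\subsection{Preliminaries}

An \emph{ordered $G$-set} is a totally ordered set on which $G$ acts by order-preserving bijections. An \emph{embedding} of ordered $G$-sets is a strictly increasing equivariant map. For subsets, $X<Y$ means that $x<y$ for all $x\in X$ and $y\in Y$. The \emph{ordered sum} of a totally ordered family of ordered $G$-sets is obtained by placing them one after the other. We use the following standard facts; see \cite{CR,DNR} for the first three and \cite{Serre} for the last.

\begin{enumerate}[(F1)]
\item A group is left-orderable if and only if it acts faithfully on some ordered set. A countable group is left-orderable if and only if it embeds in $\HR(\R)$.
\item Left-orderability passes to subgroups, extensions, free products and directed unions. In particular free groups are left-orderable.
\item If $G$ is left-orderable and $p$ is a point of an ordered $G$-set, then $G$ has a left order in which $g\succ1$ whenever $gp>p$. (Ties are broken by a left order on the stabilizer of $p$.)
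\item Let $G$ be the amalgam of $A_1,\dots,A_r$ over a common subgroup $C$, and let $K$ be a normal subgroup with $K\cap C=1$. Then $K$ is a free product of a free group and of conjugates of the groups $K\cap A_i$.
\end{enumerate}

\begin{ex}\label{ex:BS}
Let $\BS(m,n)=\langle s,t\mid st^ms^{-1}=t^n\rangle$, with $mn\neq0$. This group maps to $\Q\rtimes_{n/m}\Z$ injectively on $\langle t\rangle$. The kernel acts freely on the Bass--Serre tree, so it is free, and $\BS(m,n)$ is left-orderable. In the action
\[s(x)=x+1,\qquad t(x)=x,\]
the origin is fixed by $t$ and not by $s$. If $mn>0$, there is also the affine action
\[s(x)=\tfrac nm\,x,\qquad t(x)=x+1,\]
where the origin is fixed by $s$ and not by $t$. Taking the ordered sum of the two, we see that $s$ and $t$ are independent when $mn>0$.
\end{ex}

We say that a subgroup $C\leq A$ is \emph{extendable} in $A$ if every ordered $C$-set embeds, as an ordered $C$-set, in some ordered $A$-set. This relation is transitive, and the trivial subgroup is always extendable. If $A$ is left-orderable and $C$ is extendable in $A$, then every left order of $C$ extends to $A$: embed $C$, with its order and its action by left multiplication, in an ordered $A$-set, and apply (F3) to the image of $1$.

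\begin{lem}\label{l:cyclic}
In a left-orderable group $A$, every cyclic subgroup $\langle c\rangle$ is extendable.
\end{lem}

\begin{proof}
An ordered $\langle c\rangle$-set is the ordered sum of the convex hulls of its orbits, so it suffices to embed the convex hull $J$ of the orbit of a single point $x$. If $cx=x$, let $A$ act trivially on $J=\{x\}$. Otherwise, replacing $c$ by $c^{-1}$ if necessary, we may assume $cx>x$. Then $J$ is the disjoint union of the sets $c^nD$, $n\in\Z$, where $D=\{y\mid x\leq y<cx\}$. Choose a left order on $A$ with $c\succ1$, order $A\times D$ lexicographically, and let $A$ act on the first factor. The map $c^ny\mapsto(c^n,y)$, for $y\in D$, is an embedding of $J$.
\end{proof}

\subsection{Completing a partial action}

Let $Z$ and $Y$ be totally ordered sets. Let $\mathcal D$ be the set of initial segments of $Z$, including $\emptyset$ and $Z$, totally ordered by inclusion. We insert a copy of $Y$ at every cut of $Z$ by setting
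\[Z[Y]=Z\sqcup(\mathcal D\times Y).\]
Here $Z$ keeps its order, $\mathcal D\times Y$ is ordered lexicographically, and $z<(D,y)$ if $z\in D$, while $z>(D,y)$ if $z\notin D$. This is a total order. If $Z$ and $Y$ are ordered $G$-sets, then so is $Z[Y]$, with the diagonal action on $\mathcal D\times Y$.

\begin{lem}\label{l:insert}
Let $X$ be an ordered $C$-set, $Z\subseteq X$ an invariant subset, and $j\colon X\to Y$ an embedding of ordered $C$-sets. Then there is an embedding $X\to Z[Y]$ which is the identity on $Z$.
\end{lem}

\begin{proof}
Send $x\in X\setminus Z$ to $(D_x,j(x))$, where $D_x=\{z\in Z\mid z<x\}$. This is equivariant since $D_{cx}=cD_x$, and it respects comparisons with points of $Z$ by definition. If $x<x'$ both lie outside $Z$, then $D_x\subseteq D_{x'}$ and $j(x)<j(x')$, so that $(D_x,j(x))<(D_{x'},j(x'))$.
\end{proof}

The next proposition replaces the limiting process of \cite{RT}. Its last assertion is a special case of the results of \cite{BG,Chiswell} quoted above, but we need the finer information on actions.

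\begin{prop}\label{p:complete}
Let $G$ be the amalgam of $A_1,\dots,A_r$ over a subgroup $C$ which is extendable in each $A_i$. Let $X$ be an ordered $C$-set. For each $i$, let $X_i\subseteq X$ be a $C$-invariant subset, possibly empty, on which the action of $C$ is extended to an order-preserving action of $A_i$. Then there is an embedding of the ordered $C$-set $X$ in an ordered $G$-set which is $A_i$-equivariant on $X_i$ for every $i$.

In particular, each $A_i$ is extendable in $G$. If all the $A_i$ are left-orderable, then so is $G$.
\end{prop}

\begin{proof}
Fix $i$, and embed the ordered $C$-set $X$ in an ordered $A_i$-set $Y$. This action of $A_i$ need not be related to the one given on $X_i$. However, $X'=X_i[Y]$ is an ordered $A_i$-set containing $X_i$ with its given action, and by Lemma~\ref{l:insert} it contains $X$ as an ordered $C$-set. Replace both $X$ and $X_i$ by $X'$, keeping the other subsets $X_l$ and their actions. The hypotheses still hold, and all the actions given so far have been preserved.

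Perform this step for $i=1,\dots,r,1,\dots,r,\dots$, and let $\widehat X$ be the union of the resulting increasing sequence of ordered $C$-sets. For each $i$, the subsets carrying the action of $A_i$ increase and exhaust $\widehat X$, and each action extends the previous one. So $A_i$ acts on $\widehat X$ preserving the order. These $r$ actions agree on $C$, hence they define an action of $G$.

Taking $X_i=X$ and all the other subsets empty shows that $A_i$ is extendable in $G$. If the $A_i$ are left-orderable, it follows that for each $i$ there is an ordered $G$-set on which $A_i$ acts faithfully. The kernel $K$ of the action on their ordered sum meets every $A_i$ trivially, so it is free by (F4). As $G/K$ is left-orderable by (F1), so is $G$ by (F2).
\end{proof}

\subsection{Adding one generator}

Let $P\leq Q$ and $t\in Q$. We say that $t$ is \emph{transverse} to $P$ in $Q$ if every ordered $P$-set $X$ embeds in an ordered $Q$-set in which $X<tX$. This implies that $P$ is extendable in $Q$. By reversing the order before and after the extension, one can also obtain $X>tX$.

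\begin{lem}\label{l:edge}
Let $B$ be left-orderable and $s,t\in B$, with $s\neq1$. Suppose that some ordered $B$-set has a point fixed by $s$ and not by $t$.
\begin{enumerate}[(i)]
\item The element $t$ is transverse to $\langle s\rangle$ in $B$.
\item If $P$ is another left-orderable group containing $\langle s\rangle$, then $t$ is transverse to $P$ in the left-orderable group $P*_{\langle s\rangle}B$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $p$ be such a point. Reversing the order if necessary, we assume $tp>p$. The stabilizer $S$ of $p$ is left-orderable and contains $s$. By Lemma~\ref{l:cyclic}, a given ordered $\langle s\rangle$-set $X$ embeds in an ordered $S$-set $Y$. Consider the induced $B$-set $B\times_SY$, that is, the quotient of $B\times Y$ by $(gh,y)\sim(g,hy)$ for $h\in S$. Declare $[g,y]<[g',y']$ if
\[gp<g'p,\qquad\text{or}\qquad gp=g'p\ \text{ and }\ y<g^{-1}g'y'.\]
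This is a well-defined $B$-invariant total order. The map $y\mapsto[1,y]$ is an embedding of ordered $S$-sets, and $Y<tY$ because $p<tp$.

(ii) Given an ordered $P$-set $X$, use (i) to embed it, as an ordered $\langle s\rangle$-set, in an ordered $B$-set $X'$ with $X<tX$. Now $P$ acts on $X\subseteq X'$ and $B$ acts on $X'$. We conclude by Proposition~\ref{p:complete} with $C=\langle s\rangle$, which is extendable in both factors by Lemma~\ref{l:cyclic}.
\end{proof}

\begin{lem}\label{l:star}
Let $Q$ be the amalgam of left-orderable groups $Q_1,\dots,Q_r$ over an infinite cyclic group $\langle t\rangle$, and let $P_i\leq Q_i$ be such that $t$ is transverse to $P_i$ in $Q_i$. Then $Q$ is left-orderable, the natural map $P=P_1*\dots*P_r\to Q$ is injective, and $t$ is transverse to $P$ in $Q$.
\end{lem}

\begin{proof}
Let $X$ be an ordered $P$-set. For each $i$, embed $X$, as an ordered $P_i$-set, in an ordered $Q_i$-set $X_i$ in which $X<tX$. The subset $\bigcup_{n\in\Z}t^nX$ of $X_i$ is isomorphic to $Z=\Z\times X$, with the lexicographic order and with $t$ shifting the first coordinate. The key point is that this ordered $\langle t\rangle$-set does not depend on $i$.

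Let $Y$ be the ordered sum of $X_1,\dots,X_r$, viewed as $\langle t\rangle$-sets. By Lemma~\ref{l:insert}, each $X_i$ embeds in the ordered $\langle t\rangle$-set $Z[Y]$ by a map which is the identity on $Z$. By Lemma~\ref{l:cyclic}, Proposition~\ref{p:complete} applies to $Z[Y]$ and its subsets $X_i$, with $C=\langle t\rangle$. It shows that $Q$ is left-orderable, and gives an ordered $Q$-set containing every $X_i$ with its action of $Q_i$. There, the subset $X=\{0\}\times X$ is preserved by each $P_i$, which acts on it as prescribed, and $X<tX$.

By (F1) and (F2) we may take $X$ to be a faithful $P$-set, which shows that $P\to Q$ is injective. For general $X$ we get transversality.
\end{proof}

\begin{ex}
The idea can be seen in a formula. Let $b$ and $d$ be any two automorphisms of an ordered set $X$, and suppose for simplicity that $b=b^1$ for a flow $(b^\tau)_{\tau\in\R}$. On the lexicographic product $\R\times X$, put
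\[a(r,x)=(r+1,x),\qquad d(r,x)=(2r,dx),\qquad b(r,x)=(r,b^{2^{-r}}x).\]
Then $dad^{-1}=a^2$ and $aba^{-1}=b^2$, and the original action of $b$ and $d$ is found on $\{0\}\times X$.
\end{ex}

\section{Faithful actions}\label{sec:faithful}

\begin{proof}[Proof of Theorem~\ref{t:comb}]
We argue by induction on $|V|$, the empty graph being trivial. Marked elements are non-trivial, since each of them moves a point, so they have infinite order.

Let $v\in V$ and let $L$ be the set of neighbours of $v$. As $\Gamma$ has no triangle, no edge joins two vertices of $L$. Thus $G_L$ is the free product of the groups $\langle a_w\rangle$, $w\in L$, and $G_{L\cup\{v\}}$ is the amalgam of the groups $G_{\{v,w\}}$, $w\in L$, over $\langle a_v\rangle$. By independence and Lemma~\ref{l:edge}(i), $a_v$ is transverse to $\langle a_w\rangle$ in $G_{\{v,w\}}$. Lemma~\ref{l:star} then shows that $G_{L\cup\{v\}}$ is left-orderable and contains $G_L$, and that $a_v$ is transverse to $G_L$. In particular $G_L$ is extendable in $G_{L\cup\{v\}}$. (If $L=\emptyset$, all this is obvious.)

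By induction, $G_{V\setminus\{v\}}$ is also left-orderable and contains $G_L$ as an extendable subgroup. Comparing presentations, we have
\begin{equation}\label{eq:split}
G_V=G_{V\setminus\{v\}}*_{G_L}G_{L\cup\{v\}}.
\end{equation}
By Proposition~\ref{p:complete}, $G_V$ is left-orderable and $G_{V\setminus\{v\}}$ is an extendable subgroup of it. For a general $W\subsetneq V$, choose $v\notin W$, and use the induction hypothesis together with the transitivity of extendability.
\end{proof}

\begin{proof}[Proof of the first half of Theorem~\ref{t:graph}]
Apply Theorem~\ref{t:comb} with $G_e=\BS(m_e,n_e)$, using Example~\ref{ex:BS}. The generators have infinite order because $G_{\{v\}}\cong\Z$ embeds.
\end{proof}

The converse is proved in \S\ref{sec:obstruction}.

\begin{rem}\label{r:infinite}
If $\Gamma$ is infinite, then $G_V$ is the direct limit of the groups $G_W$ with $W$ finite, along injective maps. So $G_V$ is still left-orderable.
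\end{rem}

\begin{rem}
Independence cannot be dropped from the extension statement. Suppose that in every ordered $B$-set, each point fixed by $s$ is fixed by $t$. Amalgamate $(B;s,t)$ with a copy $(B';s',t')$ along $t=s'$. In any action of the amalgam, a point fixed by $s$ is fixed by $t'$. So the action on $\Z$ in which $s$ is the identity and $t'$ is a translation does not extend.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{c:all}]
If $xyx^{-1}=y^2$ and $x=1$, then $y=1$. Hence we may delete from the presentation all the generators that are trivial in $G$, together with the relations involving them, without changing $G$. Draw an edge $x\to y$ for each remaining relation $xyx^{-1}=y^2$.

This graph has no oriented cycle of length at most $3$, because the analogues of $H$ on one, two or three generators are trivial (see \cite{Higman} and \cite[\S I.1.4]{Serre}). Any other triangle has the form $x\to y\to z$, $x\to z$. Conjugating $yzy^{-1}=z^2$ by $x$ would give $y^2z^2y^{-2}=z^4$, that is, $z^8=z^4$. Then $z=y^{-2}z^4y^2=1$, which we have excluded. So the graph is simple and has no triangle, and we conclude by the first half of Theorem~\ref{t:graph} and Remark~\ref{r:infinite}.
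\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:artin}]
We check the hypotheses of Theorem~\ref{t:comb} for the group $A_m=\langle s,t\mid sts\cdots=tst\cdots\rangle$, where each side has $m\geq2$ letters.

If $m=2l$, then $A_m\cong\BS(l,l)$, with generators $s$ and $st$, so it is left-orderable. It maps onto $\Z^2$ with $s,t$ going to a basis, so $s$ and $t$ are independent.

If $m=2l+1$, then $A_m\cong\langle x,y\mid x^2=y^m\rangle$ is left-orderable by Lemma~\ref{l:cyclic} and Proposition~\ref{p:complete}. The relation can be written $(st)^ls(st)^{-l}=t$. Put $\mu=2\cos(\pi/m)$, and consider in $\mathrm{PSL}(2,\R)$ the elements
\[S=\begin{pmatrix}1&\mu\\0&1\end{pmatrix},\qquad R=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad T=RSR^{-1}=\begin{pmatrix}1&0\\-\mu&1\end{pmatrix}.\]
We have $R^2=1$, and $(SR)^m=1$ since $SR$ has trace $-\mu$. Hence $(ST)^l=(SR)^{m-1}=RS^{-1}$, and this element conjugates $S$ to $T$. Let $\tilde s$ and $\tilde t$ be the unique lifts of $S$ and $T$ to the universal cover of the projective line that have fixed points. Then $(\tilde s\tilde t)^l\tilde s(\tilde s\tilde t)^{-l}$ is a lift of $T$ with fixed points, so it equals $\tilde t$, and we get an action of $A_m$ on the line. The fixed points of $\tilde s$ lie over $\infty$ and those of $\tilde t$ lie over $0$, so $s$ and $t$ are independent.
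\end{proof}

\section{Exponents of arbitrary sign}\label{sec:signs}

In this section we prove Theorem~\ref{t:cycle} and the converse in Theorem~\ref{t:graph}. We write $V=\Z/k\Z$ for the vertex set of the cycle.

\subsection{The obstruction}\label{sec:obstruction}

A \emph{component} of $t\in\HR(\R)$ is a connected component of $\{x\mid t(x)\neq x\}$. The following lemma is a local form of the alternative between Conradian and affine behaviour (compare \cite{Rivas} and \cite[\S5]{RT}).

\begin{lem}\label{l:alt}
Let $s,t\in\HR(\R)$ satisfy $st^ms^{-1}=t^n$, where $m\neq n$ are non-zero, and let $J$ be a component of $t$. Then one of the following holds.
\begin{enumerate}
\item[(C)] $s(J)\cap J=\emptyset$, the interval $J$ is bounded, and $\overline J$ lies in a component of $s$.
\item[(A)] $s(J)=J$, $mn>0$, and the fixed points of $s$ in $J$ form a non-empty compact set. In particular, $s$ has a component $J'\subsetneq J$ with $\sup J'=\sup J$.
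\end{enumerate}
\end{lem}

\begin{proof}
The non-zero powers of $t$ have the same fixed points as $t$, so $s$ permutes the components of $t$. If $s(J)\neq J$, then $s(J)$ and $s^{-1}(J)$ lie on opposite sides of $J$. Thus $J$ is bounded and $s$ has no fixed point in $\overline J$.

If $s(J)=J$, identify $J$ with $\R$ so that $t(x)=x+\epsilon$, with $\epsilon=\pm1$. The relation reads $s(x+\epsilon m)=s(x)+\epsilon n$. Since $s$ is increasing we get $mn>0$, and $s(x)-\frac nmx$ is periodic, hence bounded. As $n/m\neq1$, the function $s(x)-x$ tends to infinity with opposite signs at the two ends of $J$.
\end{proof}

For the rest of this subsection we allow any $k\geq1$ in \eqref{eq:cycle}, assume that $m_i\neq n_i$ for all $i$, and fix an action of $H_\sigma$ on the line. A component of a generator is \emph{maximal} if it is not strictly contained in a component of a generator. Every component of a generator is contained in a maximal one, because a point belongs to at most $k$ of them.

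\begin{lem}\label{l:max}
\begin{enumerate}[(i)]
\item Every component of every generator is bounded.
\item Let $J$ be a maximal component of $a_i$. Then the action of $a_{i-1}$ on $J$ is of type (A), and every component of $a_{i+1}$ that meets $J$ has its closure contained in $J$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If a component $J$ of $a_i$ is unbounded above, then (C) fails for $a_{i-1}$, which therefore has a component strictly contained in $J$ and unbounded above. After $k$ such steps we find a component of $a_i$ strictly contained in $J$, which is absurd. The other end is symmetric.

(ii) Type (C) for $a_{i-1}$ on $J$ would contradict maximality. Let $I$ be a component of $a_{i+1}$ that meets $J$. If the action of $a_i$ on $I$ were of type (A), then $a_i$ would preserve $I$ and fix a point in it, so that $J\subsetneq I$. Hence it is of type (C), and the component of $a_i$ containing $\overline I$ must be $J$.
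\end{proof}

\begin{prop}\label{p:obstruction}
If the action is non-trivial, then $k\geq4$ and the cycle has two positive edges with no common vertex.
\end{prop}

\begin{proof}
After shifting indices, $a_0$ has a maximal component $J$. Let $q=\sup J$, and say that a generator \emph{reaches} $q$ if it has no fixed point in $(q',q)$ for some $q'<q$. By Lemma~\ref{l:max}(ii), $a_1$ does not reach $q$. By the same lemma, the edge $-1\to0$ is positive and $a_{-1}$ has a component $J'$ with $\sup J'=q$. Both cases of Lemma~\ref{l:alt}, applied to $J'$, show that $a_{-2}$ reaches $q$.

So $a_0$, $a_{-1}$ and $a_{-2}$ reach $q$ while $a_1$ does not, which forces $k\geq4$. Let $j$ be the smallest index in $\{2,\dots,k-2\}$ such that $a_j$ reaches $q$, and let $I$ be the component of $a_j$ that contains an interval $(q',q)$. As $a_{j-1}$ does not reach $q$, its action on $I$ is not of type (C). So it is of type (A), and the edge $j-1\to j$ is positive. This edge has no vertex in common with $-1\to0$.
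\end{proof}

\begin{proof}[Proof of the second half of Theorem~\ref{t:graph}]
If $\Gamma$ contains an oriented cycle of length $3$, its three generators act trivially by Proposition~\ref{p:obstruction}. Otherwise $\Gamma$ contains edges $w\to u\to v$ and $w\to v$. Suppose that $a_v$ acts non-trivially, so that it has infinite order. The elements $g$ satisfying $ga_v^pg^{-1}=a_v^q$ for some non-zero integers $p,q$ form a subgroup, which contains $a_u$ and $a_w$. On this subgroup, $\delta(g)=q/p$ is a well-defined homomorphism to $\Q^*$. If $(m,n)$ is the label of $w\to u$, we get $\delta(a_u)^{m-n}=1$. This is impossible, since $m\neq n$ and $\delta(a_u)$ is positive and different from $1$.
\end{proof}

\subsection{The classification}

Now let $k\geq4$ and let the exponents be arbitrary. For $W\subseteq V$, let $H_W$ be the group defined by the subgraph induced on $W$.

If $W$ spans a path $w_1\to\dots\to w_r$, then $H_W$ is an iterated amalgam of Baumslag--Solitar groups over cyclic groups. By Lemma~\ref{l:cyclic} and Proposition~\ref{p:complete} it is left-orderable, and its generators have infinite order. There is a homomorphism $H_W\to\Z$ sending $a_{w_1}$ to $1$ and the other generators to $0$, so $\langle a_{w_1}\rangle\cap\langle a_{w_j}\rangle=1$ for $j>1$. For $r\geq3$, we apply this to both factors of
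\[H_W=H_{\{w_1,w_2\}}*_{\langle a_{w_2}\rangle}H_{\{w_2,\dots,w_r\}}.\]
The normal form theorem then shows that $a_{w_1}$ and $a_{w_r}$ freely generate a free group. Consequently, for any three consecutive vertices $w\to u\to v$, we have an amalgam
\begin{equation}\label{eq:split2}
H_\sigma=H_{V\setminus\{u\}}*_{\langle a_w,a_v\rangle}H_{\{w,u,v\}}.
\end{equation}
In particular $H_\sigma$ is non-trivial and torsion-free.

\begin{proof}[Proof of Theorem~\ref{t:cycle}]
Since $H_\sigma$ is countable and non-trivial, (i) implies (ii). By Proposition~\ref{p:obstruction}, (ii) implies (iii). We now assume (iii) and prove (i).

Suppose first that some edge $u\to v$ has label $(m,m)$. Then sending $a_u$ to $1$ defines a retraction $H_\sigma\to H_{V\setminus\{u\}}$. Its kernel $K$ meets $H_{V\setminus\{u\}}$ trivially. By (F4) and \eqref{eq:split2}, $K$ is a free product of a free group and of subgroups of conjugates of $H_{\{w,u,v\}}$. Hence $K$ and $H_\sigma$ are left-orderable by (F2).

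Suppose next that $u\to v$ and $u'\to v'$ are positive edges with no common vertex. Removing $v$ and $v'$ from the cycle leaves two non-empty paths. One of them, $Y$, runs from the successor $y$ of $v$ to $u'$. The other, $Y'$, runs from the successor of $v'$ to $u$. We have
\[H_{Y\cup\{v\}}=H_Y*_{\langle a_y\rangle}H_{\{v,y\}},\qquad H_{Y'\cup\{v\}}=H_{Y'}*_{\langle a_u\rangle}H_{\{u,v\}}.\]
By Example~\ref{ex:BS}, the group $H_{\{v,y\}}$ has an action with a point fixed by $a_y$ and not by $a_v$, whatever the sign of the edge $v\to y$. As $u\to v$ is positive, $H_{\{u,v\}}$ has an action with a point fixed by $a_u$ and not by $a_v$. By Lemma~\ref{l:edge}(ii), $a_v$ is transverse to $H_Y$ in $H_{Y\cup\{v\}}$, and to $H_{Y'}$ in $H_{Y'\cup\{v\}}$.

Lemma~\ref{l:star} now shows that $C=H_Y*H_{Y'}$ is an extendable subgroup of the left-orderable group
\[H_{V\setminus\{v'\}}=H_{Y\cup\{v\}}*_{\langle a_v\rangle}H_{Y'\cup\{v\}}.\]
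By symmetry, the same holds in $H_{V\setminus\{v\}}$. Since $v$ and $v'$ are not adjacent, $H_\sigma=H_{V\setminus\{v\}}*_CH_{V\setminus\{v'\}}$, and Proposition~\ref{p:complete} concludes the proof.
\end{proof}

\section{Many left orders}\label{sec:many}

The left orders of a countable group form a compact, metrizable, totally disconnected space, in which a basic neighbourhood of an order is given by fixing the signs of finitely many elements \cite{Sikora}. To prove Theorem~\ref{t:cantor} we must therefore show that no order is isolated. We perturb an action outside a large interval, a strategy known from the case of free groups and free products (see \cite{Rivas2,DNR}).

\begin{proof}[Proof of Theorem~\ref{t:cantor}]
Let $\prec$ be a left order on $H_\sigma$, and let $E$ be a ball around $1$ in the word metric. The dynamical realization of $\prec$ is an action on $\R$ without global fixed points in which $g\succ1$ if and only if $g(0)>0$. Choose $x>\max_{g\in E}g(0)$. This point lies in a maximal component $J$ of some generator $a_v$. By Lemma~\ref{l:max}, $q=\sup J$ is finite and is fixed by $a_{v-1}$, $a_v$ and $a_{v+1}$.

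Write $H_\sigma=A*_FB$ as in \eqref{eq:split}, with
\[A=H_{V\setminus\{v\}},\qquad B=H_{\{v-1,v,v+1\}},\qquad F=\langle a_{v-1},a_{v+1}\rangle.\]
We saw in the proof of Theorem~\ref{t:comb} that $F$ is extendable in $A$, and that $a_v$ is transverse to $F$ in $B$. The group $B$ preserves both $(-\infty,q)$ and $Z=[q,+\infty)$. Forget the action of $a_v$ on $Z$, and embed the ordered $F$-set $Z$ in two ordered $B$-sets $Z^+$ and $Z^-$, with $a_vZ>Z$ in the first and $a_vZ<Z$ in the second.

The ordered sum $X^\pm$ of $(-\infty,q)$ and $Z^\pm$ is an ordered $B$-set. It contains $\R$ as an $F$-invariant subset, on which $A$ acts. Proposition~\ref{p:complete} gives ordered $H_\sigma$-sets $\widehat X^\pm\supseteq X^\pm$. In both of them, all the generators and their inverses act on the points of $(-\infty,q)$ as they originally did.

It follows that the elements of $E$ act on $0$ as before. Let $h$ be an element of minimal word length such that $h(0)\geq q$ in the original action. When a shortest word for $h$ is applied to $0$ letter by letter, every point but the last lies in $(-\infty,q)$. So $h$ sends $0$ to a point of $Z$ in both new actions. Therefore $h^{-1}a_vh$ moves $0$ to the right in $\widehat X^+$ and to the left in $\widehat X^-$. By (F3), we obtain two distinct left orders which give the elements of $E$ the same signs as $\prec$ does. Thus $\prec$ is not isolated.
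\end{proof}

\section{Smooth actions}\label{sec:smooth}

As in \cite{RT}, we show that Conradian behaviour must occur on some bounded interval, and that it is incompatible with $C^1$ regularity. The estimate below is of the kind used for solvable Baumslag--Solitar groups in \cite{GL,BMNR}.

\begin{proof}[Proof of Theorem~\ref{t:C1}]
Suppose that $H_\sigma$ acts non-trivially by $C^1$-diffeomorphisms. Start from a component of some generator and apply Lemma~\ref{l:alt} repeatedly. As in the proof of Lemma~\ref{l:max}(i), case (A) cannot occur $k$ times in a row. So there are consecutive generators $s,t$, with $st^ms^{-1}=t^n$, and a component $J$ of $t$ on which $s$ is of type (C). The intervals $J_j=s^j(J)$, $j\in\Z$, are disjoint components of $t$. They lie in a single component of $s$, which is bounded by Lemma~\ref{l:max}(i), so $|J_j|\to0$ as $|j|\to\infty$. Set
\[\epsilon_j=\frac1{|J_j|}\,\max_{x\in\overline{J_j}}|t(x)-x|>0.\]

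In what follows, $o(1)$ denotes a quantity that tends to $0$ as $|j|\to\infty$, uniformly for $x\in J_j$. By the mean value theorem and the uniform continuity of $t'$ and $\log s'$ on compact sets,
\[t'(x)=1+o(1),\qquad s'(x)=(1+o(1))\,|J_{j+1}|/|J_j|.\]
The first estimate gives $\epsilon_j\to0$ as $|j|\to\infty$. It also gives $t^{l+1}(x)-t^l(x)=(1+o(1))(t(x)-x)$ for each fixed $l\in\Z$, and hence $t^p(x)-x=(p+o(1))(t(x)-x)$ for each fixed integer $p$. The identity $t^n(s(x))-s(x)=s(t^m(x))-s(x)$ therefore becomes
\[|n|\,\frac{|t(s(x))-s(x)|}{|J_{j+1}|}=(1+o(1))\,|m|\,\frac{|t(x)-x|}{|J_j|}.\]
Taking suprema over $x\in J_j$, we find that $\epsilon_{j+1}/\epsilon_j\to|m/n|$ as $|j|\to\infty$. Since $|m/n|\neq1$, the sequence $\epsilon_j$ is unbounded either as $j\to+\infty$ or as $j\to-\infty$. This contradicts $\epsilon_j\to0$.
\end{proof}

\end{document}
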